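\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Dis}{\textsc{Dissolution}}
\newcommand{\BDis}{\textsc{Biased Dissolution}}
\newcommand{\TDM}{\textsc{3-Dimensional Matching}}
\newcommand{\decprob}[3]{\begin{quote}#1\\ \emph{Input:} #2\\ \emph{Question:} #3\end{quote}}

\title{A Short Proof of the Dichotomy for\\ Network-Based Vertex Dissolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In network-based vertex dissolution, every vertex of a graph carries load~$s$,
and some vertices hand their loads to their neighbors so that all other vertices
end up with load $s+\Delta$. Van Bevern et al.\ determined the complexity of this
problem, and of its two-party variant, for all $s$ and~$\Delta$. We give a short
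proof of their dichotomy. A single reduction from \TDM{}, whose analysis rests on
a congruence modulo $s+\Delta$, handles the basic problem. The hard cases of the
two-party variant follow from it by padding. Deleting edges from the construction
also settles the planar case of the basic problem, which they left open.
\end{abstract}

\section{Introduction}
Van Bevern, Bredereck, Chen, Froese, Niedermeier, and Woeginger~\cite{BBC15}
proposed the following model for redistricting and load balancing. The vertices
of a graph are districts with $s$~voters each. Some districts are dissolved, and
their voters move to adjacent remaining districts. \Dis{} asks whether this can
be done so that every remaining district gains exactly $\Delta$~voters. In
\BDis{}, each voter supports party~A or party~B, and A must in addition win a
prescribed number of the remaining districts.

The main result of~\cite{BBC15} classifies both problems for all fixed $s$
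and~$\Delta$. \Dis{} is polynomial-time solvable if $s=\Delta$, \BDis{} is
polynomial-time solvable if $s=\Delta=1$, and every other case is NP-complete.
Our aim is a simpler proof of this entire classification.

\subsection{Related work}
The only earlier proof that we know of is the original one
\cite[Theorems~2 and~3 of the arXiv version]{BBC15}. Its hardness part consists
of three independent reductions. For $s\neq\Delta$, it starts from \textsc{Exact
Cover by $t$-Sets} with $t=(s+\Delta)/\gcd(s,\Delta)$ and uses cliques whose
sizes come from two applications of B\'ezout's identity. For $s=\Delta=2$, it
analyzes the cycles used by a dissolution and invokes the hardness of restricted
two-factors, due to Hell et al.~\cite{HKKK88}. For $s=\Delta\ge3$, it starts again
from exact cover, with a new construction that has five kinds of districts.

We borrow several ideas from~\cite{BBC15}. Our first reduction keeps their
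layout: element cliques pass voters through a single vertex to set cliques,
which accept all or nothing. Dummy districts and districts with one A-supporter
occur there as well. The symmetry between $s$ and~$\Delta$ and the connection of
the tractable cases to matchings are also theirs; we include the short proofs.
Encoding multidimensional matchings by partitions into small subgraphs is a
classical technique; see Kirkpatrick and Hell~\cite{KH83} and Dyer and
Frieze~\cite{DF85}.

\subsection{Contributions and organization of this paper}
Section~\ref{sec:formal} contains the definitions, and Section~\ref{sec:matching}
the link to matchings. Section~\ref{sec:dichotomy} proves the dichotomy, with two
simplifications.

First, we use the identity $(s-\Delta)+\Delta+\Delta=s+\Delta$ to split one new
district into three shares. Hence \TDM{} serves as the source problem for all
$s>\Delta$, the cliques have the explicit sizes $2$, $s+\Delta-1$, and
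$s+\Delta$, and neither greatest common divisors nor B\'ezout's identity appear.

Second, \BDis{} needs no gadgets of its own. For every $s=\Delta\ge2$, the
A-supporters alone can be made to perform a $(1,s)$-dissolution. This observation
replaces both the second and the third original reduction, as well as the
two-factor theorem. The only hardness result that we import for the dichotomy is
Karp's theorem on \TDM{}.

Section~\ref{sec:planar} is a by-product that is not needed for the main proof.
It shows that \Dis{} is NP-complete on planar graphs for all $s\ne\Delta$.
In~\cite{BBC15}, this was proved when one of the two numbers divides the other,
and left open in general.

\section{Formal setting}\label{sec:formal}
Graphs $G=(V,E)$ are simple, undirected, and nonempty, with $n$~vertices and
$m$~edges. Vertices are also called \emph{districts}. Throughout, $s$
and~$\Delta$ are fixed positive integers, and $N:=s+\Delta$ is the new district
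size.

\begin{definition}[Dissolution]
Let every district of~$G$ contain $s$~voters. An \emph{$(s,\Delta)$-dissolution}
of~$G$ divides the districts into \emph{dissolved} and \emph{remaining} ones and
moves each voter of a dissolved district to an adjacent remaining district, so
that every remaining district receives exactly $\Delta$~voters.
\end{definition}

\begin{definition}[Winning district]
Let $\alpha\colon V\to\{0,\dots,s\}$, and let $\alpha(v)$ of the voters of
district~$v$ be \emph{A-supporters} and the others \emph{B-supporters}. A
remaining district \emph{wins} if it contains more than $N/2$ A-supporters after
the dissolution.
\end{definition}

\decprob{\Dis}{A graph~$G$.}{Does $G$ have an $(s,\Delta)$-dissolution?}
\decprob{\BDis}{A graph~$G$, a function $\alpha\colon V\to\{0,\dots,s\}$, and a
positive integer~$r_\alpha$.}{Does $G$ have an $(s,\Delta)$-dissolution in which
at least $r_\alpha$~districts win?}

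\noindent As in~\cite{BBC15}, a solution can be recorded by listing the dissolved
districts and the numbers of voters and of A-supporters moved along each edge.
Such a record is easy to check, so both problems are in NP.

\section{Relation to matchings}\label{sec:matching}
Both tractable cases come from the following fact.

\begin{lemma}\label{lem:matching}
A graph has an $(s,s)$-dissolution if and only if it has a perfect matching.
\end{lemma}
\begin{proof}
Given a perfect matching, dissolve one endpoint of each matching edge into the
other. Given an $(s,s)$-dissolution, draw one edge for each moved voter, from its
origin to its destination. The result is an $s$-regular bipartite multigraph
on~$V$, and every such multigraph has a perfect matching by K\H{o}nig's
theorem~\cite{Kon16}.
\end{proof}

\section{The complexity dichotomy}\label{sec:dichotomy}
We begin with the congruence that controls our reduction. Given a dissolution and
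a set $U\subseteq V$, let $f(U)$ be the number of voters that leave~$U$ minus the
number of voters that enter~$U$.

\begin{lemma}\label{lem:congruence}
Every $(s,\Delta)$-dissolution satisfies $f(U)\equiv s|U|\pmod N$ for all
$U\subseteq V$.
\end{lemma}
\begin{proof}
If $U$ contains $r$ remaining districts, then
$f(U)=s(|U|-r)-\Delta r=s|U|-Nr$.
\end{proof}

\subsection{Dissolution}
To build dissolutions, we need just one graph. A \emph{tile} consists of a clique
on $N-1$ vertices and one further vertex, the \emph{leaf}, which is adjacent to
one vertex of the clique.

\begin{lemma}\label{lem:tile}
If $s>\Delta$, then a tile has an $(s,\Delta)$-dissolution.
\end{lemma}
\begin{proof}
Dissolve $\Delta$ clique vertices, including the neighbor of the leaf. This
neighbor sends $\Delta$ voters to the leaf. Divide the other $(s-1)\Delta$ voters
equally among the $s-1$ remaining clique vertices.
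\end{proof}

\noindent We reduce from the following NP-complete problem~\cite{Kar72}.

\decprob{\TDM}{Disjoint sets $X,Y,Z$ of equal size and a set
$T\subseteq X\times Y\times Z$ of triples.}{Is there a set $M\subseteq T$ such
that every element of $X\cup Y\cup Z$ lies in exactly one triple of~$M$?}

\begin{theorem}\label{thm:dis}
For $s=\Delta$, \Dis{} is the perfect matching problem, and is thus solvable in
$O(n^\omega)$ time.\footnote{Here $\omega$ is the exponent of matrix
multiplication. This is the bound stated in~\cite{BBC15}. The matching algorithm
that attains it is randomized~\cite{MS04}; deterministic polynomial time follows,
for example, from~\cite{Gab90}.} For $s\neq\Delta$, it is NP-complete.
\end{theorem}

\begin{proof}
The case $s=\Delta$ is Lemma~\ref{lem:matching}. Reversing all moves turns an
$(s,\Delta)$-dissolution into a $(\Delta,s)$-dissolution and vice versa, so we may
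now assume $s>\Delta$.

\medskip\noindent\emph{Construction.}
Given $(X,Y,Z,T)$, take disjoint cliques
\begin{itemize}
\item $C_e$ on $2$ vertices for each element $e\in X$,
\item $C_e$ on $N-1$ vertices for each element $e\in Y\cup Z$, and
\item $C_t$ on $N$ vertices for each triple $t\in T$.
\end{itemize}
For each element~$e$, choose a vertex $p_e\in C_e$ and join it to all vertices
of~$C_t$ for every triple~$t$ containing~$e$. Call the resulting graph~$G$.

\medskip\noindent\emph{From a matching to a dissolution.}
Let $M$ be a solution. By Lemma~\ref{lem:tile}, it suffices to cover the vertices
of~$G$ by disjoint subgraphs that are tiles. For $t\notin M$, the clique~$C_t$
contains a spanning tile. For $t=(x,y,z)\in M$, add one vertex of~$C_t$ as a leaf
to~$C_y$ and another one as a leaf to~$C_z$. The other $N-2$ vertices of~$C_t$
form a clique with~$p_x$, and the second vertex of~$C_x$ serves as its leaf.

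\medskip\noindent\emph{From a dissolution to a matching.}
Fix a dissolution of~$G$. Put $w(e):=s-\Delta$ for $e\in X$ and $w(e):=\Delta$ for
$e\in Y\cup Z$. Since $2s\equiv s-\Delta$ and $(N-1)s\equiv\Delta$ modulo~$N$,
Lemma~\ref{lem:congruence} gives $f(C_e)\equiv w(e)\pmod N$. Only~$p_e$ can
exchange voters with districts outside~$C_e$, and $0<w(e)<s$. Thus,
\[
  w(e)-N<-\Delta\le f(C_e)\le s<w(e)+N,
\]
which forces $f(C_e)=w(e)>0$. Hence $p_e$ is dissolved and sends exactly $w(e)$
voters to the cliques of triples containing~$e$.

Now consider a triple $t=(x,y,z)$. No voter leaves~$C_t$, because its outside
neighbors $p_x,p_y,p_z$ are dissolved. The number of voters entering~$C_t$ is
therefore a multiple of~$N$ by Lemma~\ref{lem:congruence}, and it is at most
\[
  w(x)+w(y)+w(z)=(s-\Delta)+\Delta+\Delta=N.
\]
So $C_t$ receives either none or all of the voters that leave $C_x$, $C_y$,
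and~$C_z$. As some voter leaves each~$C_e$, every element lies in exactly one
triple of the second kind. These triples form a solution.
\end{proof}

\subsection{Biased Dissolution}
When $s=\Delta$, a district with a single A-supporter wins precisely if it
receives $s$~further ones. This allows us to simulate a $(1,s)$-dissolution with
the A-supporters, provided that the B-supporters have somewhere to go.

\begin{theorem}\label{thm:biased}
For $s=\Delta=1$, \BDis{} is solvable in $O(n(m+n\log n))$ time. For all other
values of $s$ and~$\Delta$, it is NP-complete.
\end{theorem}

\begin{proof}
A $(1,1)$-dissolution merges the pairs of a perfect matching, and a pair
$\{u,v\}$ yields a winning district if and only if $\alpha(u)=\alpha(v)=1$. Thus
it suffices to find a maximum-weight perfect matching, if one exists, for the edge
weights $\alpha(u)\alpha(v)$. This takes $O(n(m+n\log n))$ time~\cite{Gab90}.

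For $s\neq\Delta$, let all voters support~A and set $r_\alpha:=1$. Then the
problem is \Dis{}, which is NP-hard by Theorem~\ref{thm:dis}.

Finally, let $s=\Delta\ge2$. By Theorem~\ref{thm:dis}, it is NP-hard to decide
whether a graph $G=(V,E)$ has a $(1,s)$-dissolution. In such a dissolution, the
$n$~voters end up in districts of size $s+1$, so we may assume that $n=(s+1)q$ for
an integer~$q$. Add $(s-1)q$ \emph{dummy} districts, each adjacent to all of~$V$.
Let $\alpha$ be $1$ on~$V$ and $0$ on the dummies, and set $r_\alpha:=q$. We claim
that $G$ has a $(1,s)$-dissolution if and only if this is a yes-instance.

For the ``only if'' part, note that a $(1,s)$-dissolution of~$G$ dissolves $sq$
districts and keeps~$q$. Dissolve the same districts and move their A-supporters
in the same way. Divide their $(s-1)sq$ B-supporters equally among the dummies.
Every remaining district receives $s$~voters, and the $q$ remaining districts
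in~$V$ win with $s+1$ out of $2s$ votes.

For the ``if'' part, take an $(s,s)$-dissolution with $q$ winning districts. Each
of them needs $s+1$ A-supporters but receives only $s$~voters. Hence it belongs
to~$V$ and receives exactly $s$ A-supporters. Together, these districts then hold
all $(s+1)q$ A-supporters. Consequently, every other district in~$V$ has sent its
one A-supporter to an adjacent winning district. The moves of the A-supporters
thus form a $(1,s)$-dissolution of~$G$.
\end{proof}

\noindent This completes the proof of the dichotomy.

\section{Planar graphs}\label{sec:planar}
The obstacle to a planar version of the original reduction was its need for exact
covers by sets of size four and more~\cite[Section~5.1]{BBC15}. We need only
triples, and \TDM{} remains NP-complete when the bipartite incidence graph of
elements and triples is planar~\cite{DF86}. It remains to thin out the cliques.
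For this, we replace the tile by a forest, obtained from the familiar north-west
corner rule for transportation problems.

\begin{lemma}\label{lem:forest}
If $s>\Delta$, then there is a forest~$F$ on $N$~vertices that has an
$(s,\Delta)$-dissolution and a vertex of degree one.
\end{lemma}
\begin{proof}
Take dissolved districts $d_0,\dots,d_{\Delta-1}$ and remaining districts
$r_0,\dots,r_{s-1}$. For $i=0,\dots,s\Delta-1$, move one voter from
$d_{\lfloor i/s\rfloor}$ to $r_{\lfloor i/\Delta\rfloor}$, and let $F$ consist of
the edges used. Each $d_j$ sends $s$~voters and each $r_j$ receives~$\Delta$. Both
indices are nondecreasing in~$i$, so every new edge has an endpoint not used
before. Hence $F$ is a forest. The only neighbor of~$r_0$ is~$d_0$.
\end{proof}

\begin{theorem}\label{thm:planar}
For all $s\neq\Delta$, \Dis{} remains NP-complete when the input graph is planar.
\end{theorem}
\begin{proof}
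Again assume $s>\Delta$. Let $\ell$ be a degree-one vertex of~$F$, let $u$ be its
neighbor, and let $W$ be the set of the other neighbors of~$u$. Given an instance
with a planar incidence graph, construct~$G$ as in the proof of
Theorem~\ref{thm:dis}. Obtain a spanning subgraph~$G'$ by keeping only
\begin{itemize}
\item the edge of~$C_e$, for each $e\in X$;
\item a copy of $F-\ell$ in~$C_e$ with $p_e$ in the role of~$u$, for each
$e\in Y\cup Z$;
\item a copy of~$F$ in~$C_t$, in which we write $\ell_t,u_t,W_t$ for $\ell,u,W$,
for each $t\in T$;
\item the edges $\{p_y,u_t\}$ and $\{p_z,\ell_t\}$ and all edges from $p_x$
to~$W_t$, for each $t=(x,y,z)\in T$.
\end{itemize}

A dissolution of~$G'$ is one of~$G$, and so it yields a solution of the matching
instance. Conversely, a solution~$M$ yields a cover of~$G'$ by disjoint copies
of~$F$, and hence a dissolution: use $C_t$ for $t\notin M$, and use
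\[
  C_y\cup\{u_t\},\qquad C_z\cup\{\ell_t\},\qquad
  C_x\cup(C_t\setminus\{u_t,\ell_t\})
\]
for $t=(x,y,z)\in M$, with $p_y$, $p_z$, and $p_x$, respectively, in the role
of~$u$.

To see that $G'$ is planar, draw the incidence graph with $p_e$ in place of each
element~$e$ and $u_t$ in place of each triple~$t$. For each $t=(x,y,z)$, subdivide
the edge $\{p_z,u_t\}$ by~$\ell_t$, and replace the edge $\{p_x,u_t\}$ by parallel
two-edge paths through the vertices of~$W_t$. The resulting graph~$P$ is planar.
The rest of~$G'$ consists of the disjoint forests $G'[C_e]$ and $G'[C_t]-u_t$.
Each tree of these forests meets~$P$ in at most one vertex: $C_e$ meets~$P$ only
in~$p_e$, and no component of $F-u$ contains two neighbors of~$u$. Adding these
trees preserves planarity.
\end{proof}

\section{Conclusion}
All hard cases of the dichotomy of van Bevern et al.\ follow from one reduction
from \TDM{} and one padding step. Theorem~\ref{thm:planar} transfers the whole
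dichotomy for \Dis{} to planar graphs, and with it the hardness of \BDis{} for
$s\neq\Delta$. Our dummy districts destroy planarity, however. We therefore leave
open the complexity of \BDis{} on planar graphs for $s=\Delta\ge2$.

\end{document}
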